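\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{array}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Smooth divisors on Fano threefolds]
{Smooth divisors on Fano threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
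We prove that every nef and big complete linear system on a smooth Fano
threefold in characteristic $p>0$ has a smooth member.
In particular, Shokurov's theorem on anticanonical K3 surfaces holds in
every characteristic.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic theorem of Shokurov states that a general anticanonical divisor on a
smooth complex Fano threefold is a smooth K3 surface \cite{Sho79}.
The classification of Fano threefolds in characteristic zero rests on this
result \cite{Isk77}, \cite{IP99}.

In positive characteristic, a base point free linear system may have only
singular members. This already happens for the anticanonical systems of some
weak del Pezzo surfaces \cite{KN22}.
The classification of Fano threefolds in characteristic $p$ \cite{Meg98},
\cite{FanoI}, \cite{FanoIII}, \cite{FanoIV} was obtained without Shokurov's
theorem: in its place, \cite{FanoI} uses the generic anticanonical member,
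which is a surface over an imperfect field.
For the fundamental linear systems of del Pezzo varieties, Kawakami and Tanaka
proved that general ladders are normal \cite{KT25}.
The purpose of this paper is to prove Shokurov's theorem for every $p$,
and to extend it to all nef and big divisors.

\begin{thm}[Theorem \ref{t final}]\label{intro main}
Let $X$ be a smooth Fano threefold over an algebraically closed field of
characteristic $p>0$ and let $L$ be a nef and big divisor on $X$.
Then $|L| \neq \emptyset$, and a general member of $|L|$ is a smooth prime
divisor. In particular, a general member of $|-K_X|$ is a smooth K3 surface.
\end{thm}

The statement is false for nef divisors which are not big
(Remark \ref{r sharp}).
Tanaka proved that nef divisors on Fano threefolds are semi-ample
\cite[Theorem 3.7]{Tan26}. For nef and big divisors, we also determine
exactly when it is necessary to pass to a multiple.

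\begin{thm}[Theorem \ref{t final}]\label{intro free}
Let $X$ and $L$ be as in Theorem \ref{intro main}.
Then $|L|$ has a base point if and only if one of the following holds.
\begin{enumerate}
\item $X$ is of No.\ 1-11 and $-K_X \sim 2L$.
\item $X$ is of No.\ 2-1 and $L \sim \sigma^*P + bF$ with $b \geq 0$.
Here $\sigma : X \to V_1$ is the blowdown, $-K_{V_1} \sim 2P$,
and $F$ is a fibre of the del Pezzo fibration on $X$.
\item $X = \P^1 \times T$ for a del Pezzo surface $T$ of degree one,
and $L \simeq \MO_{\P^1}(a) \boxtimes \omega_T^{-1}$ with $a \geq 1$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{intro free}}

By \cite{KTLift1} and \cite{KTLift2}, $X$ lifts to the Witt vectors.
Following \cite{Tan26}, we lift the exceptional divisors of its extremal rays.
It follows that $h^0$ of every line bundle takes the same value as in
characteristic zero (Section \ref{s lift}).
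Hence $|L|$ restricts to a complete linear system on every smooth
anticanonical surface.
If $-K_X$ is very ample, then there is such a surface through each point of
$X$, and base points are detected on K3 surfaces.
In Section \ref{s antican}, we deduce from the classification that $-K_X$ is
very ample outside eight families, as in characteristic zero.
These families are treated directly in Section \ref{s rest}.

\subsection{Proof of Theorem \ref{intro main}}

Assume that $-K_X$ is very ample, and let $\varphi$ be the morphism defined
by $|L|$. We need to bound the loci on which $d\varphi$ drops rank.
The restriction of $\varphi$ to a suitable anticanonical K3 surface is
birational, and is therefore unramified outside the contracted curves.
This shows that $\rank d\varphi \geq 2$ away from finitely many fibres.
If $\varphi$ were inseparable, then the lines tangent to the kernel of
$d\varphi$ would all pass through one point of the anticanonical projective
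space. Such a point yields a nonzero global $2$-form, which does not exist on
$X$. This argument, given in Section \ref{s va}, involves no case division
by families.

\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The base field $k$ is algebraically closed of characteristic $p>0$.
\item A {\em Fano threefold} is a smooth projective threefold $X$ with
$-K_X$ ample. Its genus $g$ is defined by $(-K_X)^3 = 2g-2$.
Del Pezzo surfaces and K3 surfaces are smooth.
\item A divisor $L$ is {\em free} if $|L|$ has no base points.
In this case, $\varphi_L$ denotes the morphism defined by $|L|$.
If $L'$ and $L''$ are free, then
$\ker d\varphi_{L'+L''} \subset \ker d\varphi_{L'} \cap \ker d\varphi_{L''}$
at every point.
\item The numbers No.\ x-yz are those of \cite[Section 7]{FanoIV}.
We write $Q \subset \P^4$ for the smooth quadric,
$W \subset \P^2 \times \P^2$ for the smooth divisor of bidegree $(1,1)$,
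and $V_d$ for a Fano threefold of index two and degree $d$.
\end{enumerate}

We use the Bertini theorem on irreducibility \cite[Th\'eor\`eme 6.3]{Jou83}
and the classification of varieties of minimal degree \cite{EH87}, both of
which hold in any characteristic.

\subsection{Fano threefolds}

\begin{thm}[\cite{KTLift1}, \cite{KTLift2}]\label{t KT}
Let $X$ be a Fano threefold. Then the following hold.
\begin{enumerate}
\item $X$ has a smooth projective lift $\cX$ over $W(k)$.
\item $H^i(X, K_X+A)=0$ for $i>0$ and $A$ ample.
\item The Hodge numbers of $X$ agree with those of the geometric generic fibre
of $\cX$. In particular, $H^0(X, \Omega_X^2)=0$.
\end{enumerate}
\end{thm}

By (2), we have $H^i(X, \MO_X)=0$ for $i>0$ and $h^0(X,-K_X)=g+2$.
Consequently, every smooth member of $|-K_X|$ is a K3 surface.

\begin{thm}[\cite{Meg98}, \cite{FanoI}]\label{t rho1}
Let $X$ be a Fano threefold with $\rho(X)=1$. Then the following hold.
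\begin{enumerate}
\item The ample generator of $\Pic X$ is free unless $X$ is of No.\ 1-11.
\item If $-K_X$ is not very ample, then either $\varphi_{-K_X}$ is a double
cover of $\P^3$ or $Q$ (No.\ 1-1, 1-2), or $X = V_1$ is a sextic hypersurface
in the smooth locus of $\P(1,1,1,2,3)$ (No.\ 1-11).
\end{enumerate}
\end{thm}

For $\rho(X) \geq 2$, we use the descriptions in \cite[Section 7]{FanoIV};
see also \cite[Sections 7--9]{Tan26}. Each of them is recalled where it is
needed. In particular, $\rho(X) \leq 10$.

\subsection{A Bertini criterion}

Smoothness is an open condition, so a general member of a linear system is
smooth as soon as one member is. We will find smooth members by the following
standard dimension count.

\begin{lem}\label{l Bertini}
Let $\varphi : X \to \P^N$ be a morphism from a smooth threefold.
Assume that there is a closed subset $G \subset X$ such that $\varphi(G)$ is
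finite and
\[
\dim \{ x \in X \setminus G \mid \rank d\varphi_x \leq r \} \leq r
\qquad \text{for } r = 0, 1, 2.
\]
Then the pullback of a general hyperplane is smooth.
\end{lem}

\begin{proof}
A general hyperplane misses $\varphi(G)$.
If $\rank d\varphi_x = r$, then the hyperplanes whose pullbacks are singular
at $x$ form a linear space of dimension $N-r-1$.
As $x$ runs over $X \setminus G$, these spaces cover a set of dimension at
most $N-1$.
\end{proof}

\begin{rem}\label{r double}
A finite morphism $\psi$ of degree two between smooth varieties is flat.
Its fibres have length two, so $\dim \ker d\psi_x \leq 1$ for every $x$.
Either $\psi$ is generically \'etale, or $p=2$ and $\psi$ is a universal
homeomorphism.
\end{rem}

\subsection{K3 surfaces}

For $p \neq 2$, the statements on K3 surfaces below are due to Saint-Donat
\cite{SD74}. We include proofs which apply to every $p$.
Recall that a nef and big divisor $L$ on a K3 surface $S$ satisfies
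$H^i(S,L)=0$ for $i>0$, and hence $h^0(S,L) = 2 + L^2/2$
\cite[Chapter 2, Proposition 3.1]{Huy16}.

\begin{lem}\label{l K3 base}
Let $L$ be a nef and big divisor on a K3 surface $S$ which is not free.
Then there is a fibration $S \to \P^1$ whose general fibre $A$ is an integral
curve of arithmetic genus one with $L \cdot A=1$.
Moreover, $A \cap \Bs|L| \neq \emptyset$.
\end{lem}

\begin{proof}
Take $C \in |L|$. As $H^0(S,L) \to H^0(C,\omega_C)$ is surjective,
$\omega_C$ is not globally generated.
The dualising sheaf of a numerically $2$-connected Gorenstein curve of
positive genus is globally generated \cite[Theorem 3.3]{CFHR99}.
On the other hand, $C$ is $1$-connected, because it is nef and big.
Thus $C = C_1+C_2$ for nonzero effective divisors with $C_1 \cdot C_2=1$.
Since $C_i^2 = L \cdot C_i -1$ is even, we have $C_i^2 \geq 0$.
By the Hodge index theorem, we may assume that $C_1^2=0$.
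Then $L \cdot C_1 =1$ and $h^0(S,C_1) \geq 2$.

Let $A$ be the movable part of $|C_1|$. It is nef and nonzero, and
$L \cdot A \leq 1$. The Hodge index theorem gives $L \cdot A=1$ and $A^2=0$.
Hence $A$ is free, and it is a single fibre of the associated fibration.
The base is $\P^1$ by $H^1(S,\MO_S)=0$.
A general fibre $A$ is integral of arithmetic genus one, so that
$h^0(A, L|_A)=1$. The zero of a nonzero section of $L|_A$ is a base point of
$|L|$.
\end{proof}

\begin{lem}[cf.\ {\cite[Theorem 6.2]{FanoI}}]\label{l Noether}
The following hold.
\begin{enumerate}
\item Let $L$ be a free divisor on a K3 surface $S$ such that $\varphi_L$ is
birational onto its image. Then $\varphi_L$ is unramified outside the curves
which it contracts.
\item Let $X$ be a Fano threefold such that $-K_X$ is free and
$\varphi_{-K_X}$ is birational onto its image. Then $-K_X$ is very ample.
\end{enumerate}
\end{lem}

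\begin{proof}
Let us show (1). A general member $C = \{s=0\}$ of $|L|$ is irreducible and
generically reduced, and hence it is an integral Gorenstein curve.
Its canonical map is birational. By Noether's theorem for non-hyperelliptic
integral Gorenstein curves \cite{KM09}, the section ring $R(C,\omega_C)$ is
generated in degree one. The injection
\[
R(S,L)/(s) \hookrightarrow R(C,\omega_C)
\]
is surjective in degree one, and hence bijective.
Thus $R(S,L)$ is generated in degree one.
Therefore $\varphi_L(S)$ is normal, and (1) follows from Zariski's main
theorem.

For (2), take general members $S, S' \in |-K_X|$ and set $C := S \cap S'$.
As above, $S$ and $C$ are integral. We have
$\omega_C \simeq \MO_X(-K_X)|_C$ and $H^1(X,\MO_X)=H^1(S,\MO_S)=0$.
Applying the same argument to $C \subset S$ and then to $S \subset X$, we see
that $R(X,-K_X)$ is generated in degree one.
\end{proof}

\begin{lem}\label{l K3 insep}
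Let $L$ be a free and big divisor on a K3 surface $S$.
If $\varphi_L$ is inseparable onto its image, then it contracts at least $20$
curves.
\end{lem}

\begin{proof}
The image $T$ satisfies $\deg T \geq h^0(S,L)-2 = L^2/2$.
Hence $\varphi_L$ is purely inseparable of degree two, and $T$ is a surface of
minimal degree. In particular, $T$ is normal and its $\ell$-adic Euler number
satisfies $e(T) \leq 4$.
In the Stein factorisation $S \to \overline{S} \to T$, the second morphism is
a universal homeomorphism. The first one contracts ADE configurations of
smooth rational curves. If $n$ is the total number of these curves, then
$24 = e(S) = e(T)+n$.
\end{proof}

\section{Lifting sections}\label{s lift}

In this section, we fix a Fano threefold $X$ and a lift $\cX$ over $W(k)$,
with geometric generic fibre $X_0$.
Since $H^1(X,\MO_X)=H^2(X,\MO_X)=0$, a line bundle $L$ on $X$ lifts uniquely
to $\cX$. We write $L_0$ for the induced line bundle on $X_0$.
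The Fano threefolds $X$ and $X_0$ have the same number
\cite[Theorem 3.13]{Tan26}.

\begin{prop}\label{p h0}
We have $h^0(X,L) = h^0(X_0,L_0)$ for every line bundle $L$ on $X$.
\end{prop}

\begin{proof}
By upper semi-continuity, it suffices to prove $h^0(X,L) \leq h^0(X_0,L_0)$
when $L$ is effective. We use induction on $K_X^2 \cdot L$.
If $L$ is nef, then $H^1(X,L)=0$ by Theorem \ref{t KT}, so every section
lifts.

Otherwise, $L$ is negative on an extremal ray. As $L$ is effective, the
contraction of this ray is birational. Its exceptional locus is a prime
divisor $E$ \cite[Theorem 1.1]{Kol91}, which is a fixed component of $|L|$.
We lift $E$ as in the proof of \cite[Proposition 3.1]{Tan26}.
Either $E$ is a $\P^1$-bundle over a curve and $\MO_E(E)$ has degree $-1$ on
the fibres, or $E$ is a plane or a quadric surface and $\MO_E(E)$ is a
negative multiple of the hyperplane class.
In each case $H^1(E,\MO_E(E))=0$, and hence $H^1(X,\MO_X(E))=0$.
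Thus $E_0$ is effective. By the induction hypothesis,
\[
h^0(X,L) = h^0(X,L-E) \leq h^0(X_0,L_0-E_0) \leq h^0(X_0,L_0). \qedhere
\]
\end{proof}

\begin{cor}\label{c restriction}
Let $L$ be a nef and big divisor on $X$ and let $S \in |-K_X|$ be a smooth
member. Then $L|_S$ is nef and big, and
$H^0(X,L) \to H^0(S,L|_S)$ is surjective.
\end{cor}

\begin{proof}
As $S$ is ample, we have $L^2 \cdot S>0$.
The divisor $L_0$ is nef and $L_0^3 = L^3>0$.
By Proposition \ref{p h0} and the Kawamata--Viehweg vanishing theorem on
$X_0$, the image of the restriction map has dimension
\[
h^0(X,L)-h^0(X,K_X+L) = \chi(X,L)-\chi(X,K_X+L) = \chi(S,L|_S).
\]
The right hand side is equal to $h^0(S,L|_S)$.
\end{proof}

\section{Anticanonical systems}\label{s antican}

\subsection{Freeness criteria}

The next lemma is a variant of the ampleness criteria
\cite[Proposition 2.12]{MM85} and \cite[Proposition 4.6]{Tan26}.

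\begin{lem}\label{l criteria}
Let $Y$ be a Fano threefold and let $\sigma : X \to Y$ be the blowup along a
smooth closed subscheme $C$. Then $-K_X$ is free in each of the following
cases.
\begin{enumerate}
\item $C = \coprod_i C_i$, where $C_i$ has pure codimension $r_i$, and there
are line bundles $L_i$ such that each $\cI_{C_i} \otimes L_i$ is globally
generated and $-K_Y - \sum_i (r_i-1)L_i$ is free.
\item $C$ is a curve on a smooth surface $S \subset Y$, and both $-K_Y-S$ and
$-K_Y|_S-C$ are free.
\end{enumerate}
\end{lem}

\begin{proof}
In the case (1), let $E_i$ be the exceptional divisor over $C_i$. Then
\[
-K_X \sim \sigma^*\Big(-K_Y - \sum_i (r_i-1)L_i\Big)
+ \sum_i (r_i-1)(\sigma^*L_i-E_i)
\]
is a sum of free divisors. In the case (2), consider the exact sequence
\[
0 \to \MO_Y(-K_Y-S) \to \cI_C(-K_Y) \to \MO_S(-K_Y|_S-C) \to 0.
\]
The outer terms are globally generated, and $H^1(Y,-K_Y-S)=0$ by
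Theorem \ref{t KT}. Hence $\cI_C(-K_Y)$ is globally generated, and (1)
applies.
\end{proof}

\subsection{Freeness and very ampleness}

\begin{prop}\label{p free}
Let $X$ be a Fano threefold with $\rho(X) \geq 2$ which is not of No.\ 2-1 or
10-1. Then $-K_X$ is free.
\end{prop}

\begin{proof}
We divide the families into four groups.

\medskip

(a) Assume that $\rho(X)=2$ and that the targets of both extremal contractions
are smooth. This excludes only 2-8, 2-15, 2-23, 2-28, and 2-36.
Let $H_1$ and $H_2$ be the pullbacks of the ample generators on the two
targets. Then $-K_X \sim \mu_2H_1+\mu_1H_2$, where $\mu_1$ and $\mu_2$ are the
lengths of the rays \cite[Proposition 5.9]{FanoIII}.
Each target is $\P^1$, $\P^2$, or a Fano threefold of Picard number one, and
$V_1$ occurs only for 2-1.
Hence $H_1$ and $H_2$ are free by Theorem \ref{t rho1}.

\medskip

(b) The threefolds of No.\ 2-36, 3-25, \dots, 3-31, 4-9, \dots, 4-12, 5-2, 5-3
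are toric, so their ample divisors are free.
Those of No.\ 6-1, \dots, 9-1 are products of $\P^1$ and a del Pezzo surface
of degree at least two.
For 2-8 and 3-1, $X$ is a double cover of $Y = V_7$ or $Y = (\P^1)^3$, and
$-K_X$ is the pullback of the free divisor $-\frac{1}{2}K_Y$.
For 3-3, 3-8, 3-17, and 4-1, $X$ is a divisor on one of
\[
\P^1 \times \P^1 \times \P^2, \qquad \F_1 \times \P^2, \qquad (\P^1)^4,
\]
and $-K_X$ is the restriction of a very ample divisor by adjunction.
For 3-2, $X$ is a member of $|2\xi+\pi^*\MO(1,0)|$ on
$\pi : \P(\MO(1,1) \oplus \MO^{\oplus 2}) \to \P^1 \times \P^1$, where $\xi$
is the tautological class. Here $-K_X$ is the restriction of the free divisor
$\xi + \pi^*\MO(0,1)$.

\medskip

(c) Lemma \ref{l criteria}(1) applies to the following families, where c.i.\
stands for complete intersection.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{2.7cm}|p{1.7cm}|p{6.1cm}|p{2.7cm}}
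No. & $Y$ & centre & $L_i$ \\ \hline
2-15, 2-28 & $\P^3$ & a c.i.\ of degree $(2,3)$ or $(1,3)$ & $\MO(3)$ \\
3-6, 3-12, 3-18 & $\P^3$ & a line, together with an elliptic quartic,
a twisted cubic, or a conic & $\MO(1)$, $\MO(2)$ \\
2-23 & $Q$ & a c.i.\ of degree $(1,2)$ & $\MO(2)$ \\
3-10, 3-15, 3-20 & $Q$ & two curves, each a line or a conic
& $\MO(1)$, $\MO(1)$ \\
3-19 & $Q$ & a pair of points not on a line in $Q$ & $\MO(1)$ \\
3-7 & $W$ & a c.i.\ of two members of $|\MO(1,1)|$ & $\MO(1,1)$ \\
3-24 & $W$ & a fibre of $\pr_1$ & $\MO(1,0)$ \\
4-7 & $W$ & a fibre of $\pr_1$ and a fibre of $\pr_2$
& $\MO(1,0)$, $\MO(0,1)$ \\
3-11 & $V_7$ & a c.i.\ of two members of $|-\frac12 K_Y|$ & $-\frac12 K_Y$ \\
3-16, 3-23 & $V_7$ & the proper transform of a twisted cubic or a conic
through the centre of $V_7 \to \P^3$ & $-\frac12 K_Y$ \\
3-21 & $\P^1 \times \P^2$ & a c.i.\ of bidegrees $(0,1)$ and $(1,2)$
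& $\MO(1,2)$ \\
3-22 & $\P^1 \times \P^2$ & a c.i.\ of bidegrees $(1,0)$ and $(0,2)$
& $\MO(1,2)$ \\
4-5 & $\P^1 \times \P^2$ & the centre of 3-21 and a fibre of $\pr_2$
& $\MO(1,2)$, $\MO(0,1)$ \\
3-4 & No.\ 2-18 & a smooth fibre of $f : Y \to \P^2$ & $f^*\MO(1)$ \\
4-4, 5-1 & No.\ 2-29 & the union of two or three one-dimensional fibres of
$\tau : Y \to Q$ & $\tau^*\MO(2)$
\end{tabular}
\end{center}

For 3-4, $Y$ is a double cover of $\P^1 \times \P^2$ and $-K_Y - L_1$ is the
pullback of $\MO(1,1)$. In the last row, $\tau$ is the blowup along a conic,
and $-K_Y - L_1$ is the class of the pencil of hyperplane sections through
this conic. In the other rows, the freeness of $-K_Y - \sum_i (r_i-1)L_i$ is
immediate.

\medskip

(d) Lemma \ref{l criteria}(2) applies to the remaining families.
Below, $\xi$ is the tautological class of a $\P^1$-bundle $\pi$, and
$\Delta \subset \P^1 \times \P^1$ is the diagonal.

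\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{1.6cm}|p{3.6cm}|p{2.7cm}|p{2.5cm}|p{2.3cm}}
No. & $Y$ & $S$ & $-K_Y-S$ & $-K_Y|_S-C$ \\ \hline
3-5 & $\P^1 \times \P^2$ & $\P^1 \times (\text{conic})$ & $\MO(2,1)$
& $\MO(1,1)$ \\
3-9 & $\P_{\P^2}(\MO \oplus \MO(2))$ & a section in $|\xi|$
& $\xi+\pi^*\MO(1)$ & $\MO(1)$ \\
3-14 & $\P_{\P^2}(\MO \oplus \MO(1))$ & a section in $|\xi|$
& $\xi+\pi^*\MO(2)$ & $\MO(1)$ \\
4-2 & $\P_{\P^1 \times \P^1}(\MO \oplus \MO(1,1))$ & a section in $|\xi|$
& $\xi+\pi^*\MO(1,1)$ & $\MO(1,1)$ \\
3-13 & $W$ & $\pr_1^{-1}(\text{conic})$ & $\MO(0,2)$ & $\MO_W(2,1)|_S$ \\
4-8, 4-6, 4-3, 4-13 & $(\P^1)^3$ & $\Delta \times \P^1$ & $\MO(1,1,2)$
& $\MO(4-d,1)$
\end{tabular}
\end{center}

In the first four rows, $C$ is a member of $|\MO_S(1,5)|$, $|\MO_S(4)|$,
$|\MO_S(3)|$, and $|\MO_S(2,2)|$, respectively.
For 3-13, $C$ has bidegree $(2,2)$ and is a section of the ruled surface $S$.
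The divisor $h := \MO_W(0,1)|_S$ has degree one on the fibres and satisfies
$h^2 = h \cdot C = 2$. Hence $C \sim h$.
In the last row, $C$ has tridegree $(1,1,d)$ with $d = 0,1,2,3$, and it lies
on $S$ after an automorphism of $Y$.
\end{proof}

\begin{prop}\label{p va}
Let $X$ be a Fano threefold such that $-K_X$ is not very ample.
Then $X$ is of No.\ 1-1, 1-2, 1-11, 2-1, 2-2, 2-3, 9-1, or 10-1.
\end{prop}

\begin{proof}
By Theorem \ref{t rho1} and Proposition \ref{p free}, we may assume that
$\rho(X) \geq 2$, that $X$ is not of No.\ 2-1, and that $-K_X$ is free.
Then $g \geq 4$ by the classification.
The image $Y \subset \P^{g+1}$ of $\varphi_{-K_X}$ has degree at least $g-1$,
and $X \to Y$ is not birational (Lemma \ref{l Noether}).
Thus $X \to Y$ has degree two and $Y$ is a threefold of minimal degree.
If $Y$ is the cone over the Veronese surface, then $(-K_X)^3=8$, and 2-3 is
the only such number with $\rho \geq 2$.

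Otherwise, $Y$ is a rational normal scroll. The pullback $F$ of a plane of its
ruling satisfies $h^0(X,F) \geq 2$ and $K_X^2 \cdot F = 2$.
By Proposition \ref{p h0}, the same holds for $F_0$ on $X_0$.
If $-K_{X_0}$ were very ample, then $X_0$ would be covered by surfaces of
degree at most two, and hence by lines.
This is impossible, because a rational curve through a very general point has
anticanonical degree at least two in characteristic zero.
Therefore $-K_{X_0}$ is not very ample.
In characteristic zero, the assertion is due to Iskovskikh
\cite{Isk77}, \cite[Chapter 2]{IP99}.
As $X$ and $X_0$ have the same number, we are done.
\end{proof}

\section{The case when $-K_X$ is very ample}\label{s va}

Throughout this section, $X$ is a Fano threefold such that $H := -K_X$ is very
ample. We embed $X$ in $\P^N$ by $|H|$, where $N := g+1$.
For $y \in X$, let $\mathbb T_y \subset \P^N$ be the embedded tangent space.

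\subsection{Hyperplane sections}

\begin{lem}\label{l strange}
No point of $\P^N$ lies on $\mathbb T_y$ for every $y \in X$.
\end{lem}

\begin{proof}
The affine cones over the spaces $\mathbb T_y$ form a subbundle
$\widehat T \subset \MO_X^{\oplus (N+1)}$, which fits into an exact sequence
\[
0 \to \MO_X(-H) \to \widehat T \to T_X(-H) \to 0.
\]
A common point would give a nonzero section of $\widehat T$.
However, $T_X(-H) \simeq \Omega_X^2$ has no nonzero sections by
Theorem \ref{t KT}.
\end{proof}

\begin{lem}\label{l through x}
Fix a closed point $x \in X$. Then the following hold.
\begin{enumerate}
\item A general hyperplane through $x$ cuts out a smooth surface on $X$.
\item If $g \geq 4$, then the projection of $X$ from $x$ is birational onto
its image.
\end{enumerate}
\end{lem}

\begin{proof}
Let us show (1). The set of points $y$ with $x \in \mathbb T_y$ has dimension
at most two (Lemma \ref{l strange}). For such a point, the hyperplanes
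containing $\mathbb T_y$ form a space of dimension $N-4$.
For any other point $y$, those containing both $x$ and $\mathbb T_y$ form a
space of dimension $N-5$. Hence the tangent hyperplanes through $x$ form a
set of dimension at most $N-2$. Thus (1) holds.

Let us show (2). The projection is resolved by the blowup at $x$, on which it
is given by a free divisor of degree $2g-3$. It is therefore generically
finite of odd degree $d$. Its image spans $\P^g$, so
$d(g-2) \leq 2g-3$. As $g \geq 4$, we get $d=1$.
\end{proof}

\begin{lem}\label{l lines}
Let $B$ be an irreducible locally closed subset of the Grassmannian of lines
in $\P^N$ with $\dim B \geq 2$. Assume that a general hyperplane contains no
member of $B$. Then all members of $B$ pass through a common point.
\end{lem}

\begin{proof}
For $\ell \in B$, the hyperplanes containing $\ell$ form a linear subspace
$\ell^{\perp}$ of codimension two in the dual projective space.
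Let $\Theta$ be the closure of $\bigcup_{\ell \in B} \ell^{\perp}$.
By assumption, $\Theta$ is an irreducible hypersurface.
The variety of pairs $(\ell, \Lambda)$ with $\Lambda \in \ell^{\perp}$ has
dimension at least $N$.
Hence a general point $\Lambda \in \Theta$ lies on infinitely many of the
$\ell^{\perp}$. These are distinct prime divisors on $\Theta$, so their union
is dense. Thus $\Theta$ is a cone whose vertex $\Lambda$ is a smooth point.
It follows that $\Theta$ is a hyperplane, and the corresponding point of
$\P^N$ lies on every $\ell \in B$.
\end{proof}

\subsection{Base points}

\begin{prop}\label{p va free}
Every nef and big divisor $L$ on $X$ is free.
\end{prop}

\begin{proof}
By Corollary \ref{c restriction}, we have $h^0(X,L) \geq 3$, and
$\Bs|L| \cap S$ is the base locus of $L|_S$ for every smooth $S \in |H|$.
Suppose that there is a point $x \in \Bs|L|$.
A general hyperplane section through $x$ is smooth (Lemma \ref{l through x}),
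so it has infinitely many points in common with $\Bs|L|$
(Lemma \ref{l K3 base}). Hence $\Bs|L|$ contains a surface.
Write $|L| = |M|+D$, where $D \neq 0$ is the fixed part.

Now let $S$ be a general member of $|H|$. Then $\Bs|M| \cap S$ is finite and
$L|_S$ is not free. Let $A$ be a general fibre of the fibration given by
Lemma \ref{l K3 base}. Since $A$ meets $\Bs|L|$ and avoids $\Bs|M|$, we have
$D \cdot A \geq 1$. This, together with $L \cdot A=1$, implies $M \cdot A=0$.
As the restriction of $|M|$ to $S$ has no fixed curves, we get $M|_S \sim aA$
for some $a \geq 1$. By Corollary \ref{c restriction}, this restriction is the
complete linear system $|aA|$.
Therefore a general member of $|M|$ cuts out $a$ distinct integral fibres on
$S$.

Let $F$ be a prime component of such a member. The hyperplane section
$F \cap S$ is connected, so $F|_S$ is a single fibre. We obtain
\[
L \cdot H \cdot F = L \cdot A = 1, \qquad H^2 \cdot F = H \cdot A \geq 3,
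\]
where the inequality holds because $H$ is very ample and $A$ has arithmetic
genus one. As $|M|$ has no fixed components and $L$ is big, we may assume that
$L|_F$ is big, i.e., $L^2 \cdot F \geq 1$.
The Hodge index theorem on $F$ gives
\[
1 = (L \cdot H \cdot F)^2 \geq (L^2 \cdot F)(H^2 \cdot F) \geq 3,
\]
which is absurd.
\end{proof}

\subsection{Smooth members}

\begin{prop}\label{p va smooth}
Let $L$ be a nef and big divisor on $X$.
Then a general member of $|L|$ is smooth.
\end{prop}

\begin{proof}
If $g=3$, then $X$ is a quartic hypersurface and $\Pic X = \Z H$, so that $L$
is very ample. Hence we may assume that $g \geq 4$.

By Proposition \ref{p va free}, we have a generically finite morphism
$\varphi := \varphi_L$. For every smooth $S \in |H|$, the restriction
$\varphi|_S$ is given by the complete linear system of $L|_S$
(Corollary \ref{c restriction}).
Let $G_1, \dots, G_n$ be the prime divisors on $X$ which $\varphi$ maps to
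points, and set $G := \bigcup_j G_j$.

\setcounter{step}{0}
\begin{step}\label{s1}
For a general member $S \in |H|$, the morphism $\varphi|_S$ is unramified on
$S \setminus G$.
\end{step}

\begin{proof}[Proof of Step \ref{s1}]
A curve which is contracted by $\varphi$ and is not contained in $G$ is an
irreducible component of a fibre. The positive-dimensional fibres lie over a
set of dimension at most one, and a curve imposes at least two conditions on
hyperplanes. Hence $S$ contains no such curve.
The curves contracted by $\varphi|_S$ are thus the $n$ irreducible curves
$G_j \cap S$. Their classes are linearly independent and come from $X$, so
$n \leq \rho(X) \leq 10$. By Lemma \ref{l K3 insep}, $\varphi|_S$ is
separable.

The variety of pairs $(y,S) \in X \times |H|$ with $y \in S$ is irreducible.
For a general pair, the set $\varphi^{-1}(\varphi(y))$ is finite and meets $S$
only at $y$. Therefore $\varphi|_S$ is birational onto its image, and we
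conclude by Lemma \ref{l Noether}.
\end{proof}

\begin{step}\label{s2}
$d\varphi$ has rank three at a general point of $X$.
\end{step}

\begin{proof}[Proof of Step \ref{s2}]
Suppose the contrary. By Step \ref{s1}, there is a non-empty open subset
$U \subset X \setminus G$ on which $d\varphi$ has rank two.
For $y \in U$, let $\ell_y \subset \mathbb T_y$ be the line through $y$ in the
direction of $\ker d\varphi_y$.
Since the union of these lines contains $U$, they form an irreducible family
of dimension at least two.
If a hyperplane cuts out a smooth surface $S$ and contains $\ell_y$, then
$\varphi|_S$ is ramified at $y$. By Step \ref{s1}, a general hyperplane
contains none of the $\ell_y$.
By Lemma \ref{l lines}, there is a point which lies on $\ell_y$ for general
$y$. This point lies on $\mathbb T_y$ for every $y \in X$, contradicting
Lemma \ref{l strange}.
\end{proof}

\begin{step}\label{s3}
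We have $\rank d\varphi_x \geq 2$ for every closed point
$x \in X \setminus G$.
\end{step}

\begin{proof}[Proof of Step \ref{s3}]
Let $S$ be a general hyperplane section through $x$, which is smooth by
Lemma \ref{l through x}(1). We first show that $\varphi|_S$ is birational onto
its image. For a general point $y \in X$, the morphism $\varphi$ is unramified
at $y$ (Step \ref{s2}), and $\varphi^{-1}(\varphi(y))$ is a finite set not
containing $x$. Moreover, the line joining $x$ and $y$ meets $X$ in no other
point (Lemma \ref{l through x}(2)). Hence a general hyperplane containing this
line meets $\varphi^{-1}(\varphi(y))$ only at $y$.
As the variety of pairs $(y,S)$ with $x, y \in S$ and $y \neq x$ is
irreducible, $\varphi|_S$ is generically injective and generically unramified,
as required.

Since $x \notin G$, only finitely many curves through $x$ are contracted by
$\varphi$, and $S$ contains none of them.
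By Lemma \ref{l Noether}, $d\varphi_x$ is injective on the tangent plane of
$S$ at $x$.
\end{proof}

By Step \ref{s2} and Step \ref{s3}, Lemma \ref{l Bertini} applies to $\varphi$
and $G$.
\end{proof}

\section{The remaining cases}\label{s rest}

In this section, we treat the families listed in Proposition \ref{p va}.

\subsection{1-1, 1-2, 2-2}

\begin{prop}\label{p covers}
Let $X$ be a Fano threefold of No.\ 1-1, 1-2, or 2-2 such that $-K_X$ is not
very ample. Then every nef and big divisor $L$ on $X$ is free, and $|L|$ has a
smooth member.
\end{prop}

\begin{proof}
There is a double cover $\psi : X \to Y$, where $Y$ is $\P^3$, $Q$, or
$\P^1 \times \P^2$, respectively. We have $\Pic X = \psi^*\Pic Y$, so $L$ is
the pullback of a very ample divisor.
The Betti number $b_3(X) = b_3(X_0)$ equals $104$, $60$, or $40$
\cite{IP99}, whereas $b_3(Y)=0$. Thus $\psi$ is not a universal homeomorphism.
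The assertion follows from Remark \ref{r double} and Lemma \ref{l Bertini}.
\end{proof}

\subsection{1-11, 2-1, 2-3}

Let $V = V_d$ with $d \in \{1,2\}$ and write $-K_V \sim 2P$.
Let $C$ be a smooth complete intersection of two members of $|P|$, which is an
elliptic curve. Such a curve always exists \cite[Theorem A]{KT25}.
The Fano threefolds of No.\ 2-1 and 2-3 are the blowups
$\sigma : X \to V$ along such curves, for $d=1$ and $d=2$, respectively.
Let $E$ be the exceptional divisor and set $F := \sigma^*P-E$.
The divisors $\sigma^*P$ and $F$ form a basis of $\Pic X$ and span the nef
cone. Hence the nef and big divisors are
\[
L = a\sigma^*P+bF, \qquad a \geq 1, \quad b \geq 0.
\]

\begin{prop}\label{p dP}
With the notation above, $|L|$ has a smooth member.
Moreover, $L$ is free if and only if $(d,a) \neq (1,1)$.
\end{prop}

\begin{proof}
If $d=2$, then $|P|$ defines a double cover $\psi : V \to \P^3$.
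If $d=1$, then $V \subset \P(1,1,1,2,3)$ is given by an equation
\[
w^2+(c_1y+c_3)w = y^3+c_2y^2+c_4y+c_6,
\]
where $c_i$ is a form of degree $i$ in $x_0,x_1,x_2$.
In this case, let $o := \{x_0=x_1=x_2=0\}$ be the base point of $|P|$, and let
$\psi$ be the double cover from $V \setminus \{o\}$ onto the smooth locus of
$\P(1,1,1,2)$. In both cases, we may assume that $C = \{x_1=x_2=0\}$.

\medskip

\underline{$(d,a) \neq (1,1)$}:
In this case $aP$ is free, and hence so is $L$.
Looking at the monomials of degree $a$ on the charts $x_i \neq 0$, we see that
$\ker d\varphi_{aP} \subset \ker d\psi$ wherever $\psi$ is defined.
The double cover $C \to \P^1$ induced by $\psi$ is separable, as $C$ has genus
one. Since $C$ is the scheme-theoretic inverse image of its image, $\psi$ is
defined and \'etale at all points of $C$ outside a finite set $Z$.
Therefore $d\varphi_L$ has generic rank three, and has rank at least two on
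$X \setminus \sigma^{-1}(Z)$ (Remark \ref{r double}).
If $b=0$, then Lemma \ref{l Bertini} applies with $G := \sigma^{-1}(Z)$.
If $b>0$, then $\rank d\varphi_L \geq 1$ along the curves $\sigma^{-1}(Z)$,
because $F$ is free and has degree one on each of them.
Then Lemma \ref{l Bertini} applies with $G := \emptyset$.

\medskip

\underline{$(d,a) = (1,1)$}:
The proper transform of a general complete intersection of two members of
$|P|$ is an elliptic curve on which $L$ has degree one. Hence $L$ is not free.
Consider the members $S \in |L|$ given by
\[
x_0\,\alpha(x_1,x_2)+\beta(x_1,x_2)=0,
\]
where $\alpha$ and $\beta$ are general forms of degrees $b$ and $b+1$.
Set $\ell := \sigma^{-1}(o)$.
Since $P^3=1$, the sections $x_0,x_1,x_2$ give local coordinates at $o$.
On the chart of $X$ with coordinates $x_0$, $x_1$, and $t := x_2/x_1$, we have
\[
\ell = \{x_0=x_1=0\}, \qquad S = \{x_0\,\alpha(1,t)+x_1\beta(1,t)=0\}.
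\]
As $\alpha$ and $\beta$ are coprime, $S$ is smooth along $\ell$ on this chart,
and likewise on the other one.

Let $T$ be the blowup of $\P^2$ at $[1:0:0]$. The coordinates $x_i$ define a
flat morphism $f : X \setminus \ell \to T$ whose fibres are affine Weierstrass
curves. A general fibre is smooth, because so is $C$.
Each fibre has at most one singular point, and such a point has embedding
dimension two. Hence the non-smooth locus $\Sigma$ of $f$ has dimension at
most one, and $df$ has rank one along $\Sigma$.

We have $S \setminus \ell = f^{-1}(\Gamma)$, where $\Gamma \subset T$ is a
general member of a complete linear system.
This system is very ample if $b>0$. If $b=0$, then it embeds the complement of
the $(-1)$-curve, and $\Gamma$ avoids this curve.
Thus $\Gamma$ is smooth, and $f^{-1}(\Gamma)$ is smooth outside $\Sigma$.
It is singular at $z \in \Sigma$ only if $\Gamma$ passes through $f(z)$ and is
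tangent to the image of $df_z$. These are two conditions on $\Gamma$, and
$\dim \Sigma \leq 1$. Therefore $S$ is smooth.
\end{proof}

\begin{cor}\label{c V1}
Let $V=V_1$ and $a \geq 1$. Then $|aP|$ has a smooth member, and $aP$ is free
if and only if $a \geq 2$.
\end{cor}

\begin{proof}
Apply Proposition \ref{p dP} with $b=0$. If a divisor on $V$ is singular at a
point $v$, then its pullback to $X$ is singular along $\sigma^{-1}(v)$.
\end{proof}

\subsection{9-1, 10-1}

If $T$ is a del Pezzo surface of degree one, then every member of $|-K_T|$ is
an integral curve of arithmetic genus one, and a general member is smooth
\cite{KN22}, \cite{KT25}.

\begin{lem}\label{l surface}
Let $M$ be a nef and big divisor on a del Pezzo surface $T$.
Assume that $K_T^2 \geq 2$ or $M \not\sim -K_T$.
Then $M$ is free, $d\varphi_M$ is generically injective, and $d\varphi_M$
vanishes at only finitely many points.
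\end{lem}

\begin{proof}
First assume that $K_T^2 \geq 2$. If $\rho(T) \geq 3$, then the cone of curves
is generated by $(-1)$-curves. Hence a nef divisor $M'$ is either pulled back
from a blowdown, or $M'+K_T$ is nef.
Repeating this, we write $M$ as a sum of pullbacks of anticanonical divisors
of del Pezzo surfaces of degree at least two, and of the pullback of a nef
divisor on $\P^2$, $\P^1 \times \P^1$, or $\F_1$. All the summands are free.
As $M$ is big, one of them is of the form $\tau^*A$, where $\tau : T \to T'$
is a blowup at distinct points, and either $A$ is very ample, or $A = -K_{T'}$
and $K_{T'}^2=2$. In the latter case, $\varphi_A$ is a double cover of $\P^2$,
which is separable by $\rho(T')=8$.
The assertion now follows from Remark \ref{r double}.

Assume that $K_T^2=1$ and set $d := -K_T \cdot M$.
Let $o$ be the base point of $|-K_T|$.
By the Hodge index theorem, $M^2 \leq d^2$, with equality only for
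$M \sim -dK_T$. In particular, $d \geq 2$.

Let $d \geq 3$. As $T$ is rational, we have $H^1(T,K_T+M)=0$ \cite{Muk13}.
Thus $|M|$ restricts to a very ample complete linear system on every
$C \in |-K_T|$. These curves cover $T$, so $M$ is free and $d\varphi_M$
vanishes nowhere. Every tangent vector at $o$ is tangent to some $C$, so
$d\varphi_M$ is injective at $o$.

Let $d=2$. Then $M^2 \in \{2,4\}$. If $M^2=2$, then $K_T+M$ is the class of a
$(-1)$-curve orthogonal to $M$, and $M$ is the pullback of the anticanonical
divisor of a del Pezzo surface of degree two. We conclude as above.
If $M^2=4$, then $M \sim -2K_T$ defines a double cover of a quadric cone, with
only $o$ lying over the vertex. This cover is not injective on a smooth member
of $|-K_T|$. Hence it is separable, and Remark \ref{r double} applies on
$T \setminus \{o\}$.
\end{proof}

\begin{prop}\label{p product}
Let $T$ be a del Pezzo surface and let $L$ be a nef and big divisor on
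$X = \P^1 \times T$. Then $|L|$ has a smooth member.
Moreover, $|L|$ has a base point exactly in the case
Theorem \ref{intro free}(3).
\end{prop}

\begin{proof}
Write $L = \MO_{\P^1}(a) \boxtimes M$, where $a \geq 1$ and $M$ is nef and
big. If Lemma \ref{l surface} applies, then $L$ is free and
$\rank d\varphi_L = 1+\rank d\varphi_M$. We conclude by Lemma \ref{l Bertini}.

Assume that $K_T^2=1$ and $M \sim -K_T$, so that $L$ is not free.
Let $R \subset \P^1 \times T$ be the total space of the anticanonical pencil.
It is a smooth surface, and $R \to \P^1$ has only finitely many singular
fibres. Choose a separable morphism $u : \P^1 \to \P^1$ of degree $a$ such
that the fibres over its branch points are smooth.
Then $(u \times \mathrm{id}_T)^{-1}(R)$ is a member of $|L|$.
Near each point, it is either \'etale over $R$ or smooth over $\P^1$, and hence
it is smooth.
\end{proof}

\subsection{Proof of the main theorems}

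\begin{thm}\label{t final}
Let $X$ be a Fano threefold and let $L$ be a nef and big divisor on $X$.
Then $|L| \neq \emptyset$ and a general member of $|L|$ is a smooth prime
divisor. Moreover, $|L|$ has a base point exactly in the cases (1)--(3) of
Theorem \ref{intro free}.
\end{thm}

\begin{proof}
An effective nef and big divisor is connected by the Hodge index theorem, so a
smooth member of $|L|$ is a prime divisor.
By Proposition \ref{p va}, the following list covers all cases.
\begin{itemize}
\item $-K_X$ is very ample: Proposition \ref{p va free} and
Proposition \ref{p va smooth}.
\item 1-1, 1-2, 2-2: Proposition \ref{p covers}.
\item 2-1, 2-3: Proposition \ref{p dP}.
\item 1-11: Corollary \ref{c V1}.
\item 9-1, 10-1: Proposition \ref{p product}. \qedhere
\end{itemize}
\end{proof}

\begin{cor}
Let $X$ be a Fano threefold and let $\cX$ be a lift over $W(k)$.
Then $|-K_{\cX/W(k)}|$ contains a smooth family of K3 surfaces over $W(k)$.
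\end{cor}

\begin{proof}
By Theorem \ref{t final}, there is a smooth member $S \in |-K_X|$.
Its equation lifts to $\cX$, because $H^1(X,-K_X)=0$.
\end{proof}

\begin{rem}\label{r sharp}
The bigness assumption in Theorem \ref{intro main} cannot be dropped.
Let $p=2$ and consider the wild conic bundle
\[
X = \{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\} \subset \P^2 \times \P^2,
\]
which is a Fano threefold \cite{MS03}. The divisor $L = \MO_X(1,0)$ is free.
After a linear change of coordinates, any member of $|L|$ becomes
$\{x_0y_0^2+x_1y_1^2=0\} \subset \P^1 \times \P^2$, which is singular along
the curve $y_0=y_1=0$.
\end{rem}

\begin{thebibliography}{CFHR99}

\bibitem[AT23]{FanoIII}
M.~Asai and H.~Tanaka,
\emph{Fano threefolds in positive characteristic III},
arXiv:2308.08124.

\bibitem[CFHR99]{CFHR99}
F.~Catanese, M.~Franciosi, K.~Hulek, and M.~Reid,
\emph{Embeddings of curves and surfaces},
Nagoya Math. J. \textbf{154} (1999), 185--220.

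\bibitem[EH87]{EH87}
D.~Eisenbud and J.~Harris,
\emph{On varieties of minimal degree (a centennial account)},
Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math. \textbf{46},
Part 1, Amer. Math. Soc., 1987, 3--13.

\bibitem[Huy16]{Huy16}
D.~Huybrechts,
\emph{Lectures on K3 surfaces},
Cambridge University Press, 2016.

\bibitem[Isk77]{Isk77}
V.~A.~Iskovskikh,
\emph{Fano threefolds. I},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{41} (1977), 516--562.

\bibitem[IP99]{IP99}
V.~A.~Iskovskikh and Yu.~G.~Prokhorov,
\emph{Fano varieties},
Algebraic geometry V, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[Jou83]{Jou83}
J.-P.~Jouanolou,
\emph{Th\'eor\`emes de Bertini et applications},
Progress in Mathematics \textbf{42}, Birkh\"auser, 1983.

\bibitem[KN22]{KN22}
T.~Kawakami and M.~Nagaoka,
\emph{Pathologies and liftability of Du Val del Pezzo surfaces in positive
characteristic},
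Math. Z. \textbf{301} (2022); arXiv:2008.07700.

\bibitem[KT25a]{KT25}
T.~Kawakami and H.~Tanaka,
\emph{Weak quasi-$F$-splitting and del Pezzo varieties},
J. Lond. Math. Soc. (2) \textbf{111} (2025), e70098.

\bibitem[KT25b]{KTLift1}
T.~Kawakami and H.~Tanaka,
\emph{Liftability and vanishing theorems for Fano threefolds in positive
characteristic I},
arXiv:2503.10236.

\bibitem[KT25c]{KTLift2}
T.~Kawakami and H.~Tanaka,
\emph{Liftability and vanishing theorems for Fano threefolds in positive
characteristic II},
arXiv:2404.04764.

\bibitem[KM09]{KM09}
S.~L.~Kleiman and R.~V.~Martins,
\emph{The canonical model of a singular curve},
Geom. Dedicata \textbf{139} (2009), 139--166.

\bibitem[Kol91]{Kol91}
J.~Koll\'ar,
\emph{Extremal rays on smooth threefolds},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 339--361.

\bibitem[Meg98]{Meg98}
G.~Megyesi,
\emph{Fano threefolds in positive characteristic},
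J. Algebraic Geom. \textbf{7} (1998), 207--218.

\bibitem[MM85]{MM85}
S.~Mori and S.~Mukai,
\emph{Classification of Fano 3-folds with $B_2 \geq 2$, I},
Algebraic and Topological Theories, Kinokuniya, 1985, 496--545.

\bibitem[MS03]{MS03}
S.~Mori and N.~Saito,
\emph{Fano threefolds with wild conic bundle structures},
Proc. Japan Acad. Ser. A \textbf{79} (2003), 111--114.

\bibitem[Muk13]{Muk13}
S.~Mukai,
\emph{Counterexamples to Kodaira's vanishing and Yau's inequality in positive
characteristics},
Kyoto J. Math. \textbf{53} (2013), 515--532.

\bibitem[SD74]{SD74}
B.~Saint-Donat,
\emph{Projective models of K-3 surfaces},
Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[Sho79]{Sho79}
V.~V.~Shokurov,
\emph{Smoothness of a general anticanonical divisor on a Fano variety},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{43} (1979), 430--441.

\bibitem[Tan23a]{FanoI}
H.~Tanaka,
\emph{Fano threefolds in positive characteristic I},
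arXiv:2308.08121.

\bibitem[Tan23b]{FanoIV}
H.~Tanaka,
\emph{Fano threefolds in positive characteristic IV},
arXiv:2308.08127.

\bibitem[Tan26]{Tan26}
H.~Tanaka,
\emph{105 families of Fano threefolds in positive characteristic},
arXiv:2609.27942.

\end{thebibliography}

\end{document}
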